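\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Nielsen equivalence of generating tuples of every length]{Nielsen equivalence of generating tuples of every length in hyperbolic groups}
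\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct a torsion-free one-ended word-hyperbolic group of rank $n$ which has, for every $k\ge n$, generating $k$-tuples that are still Nielsen inequivalent after $n-1$ stabilizations. For every $k\ge n+2$ there is an infinite family of such tuples. Both bounds, $n-1$ and $n+2$, are optimal. More generally, we determine all $k$ and $s$ for which a group of this kind can have infinitely many classes of generating $k$-tuples after $s$ stabilizations. The construction uses rings without invariant basis number.
\end{abstract}

\maketitle

\section*{Introduction}

Two $k$-tuples $\tau,\tau'$ of elements of a group $G$ are \emph{Nielsen equivalent}, written $\tau\sim\tau'$, if they are connected by a finite sequence of the following moves:
\begin{enumerate}
\item inverting an entry;
\item exchanging two entries;
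\item multiplying an entry on the right by another entry.
\end{enumerate}
The classes of generating $k$-tuples are the orbits of $\Aut(F_k)$ on $\Epi(F_k,G)$, or the components of the $k$-th Nielsen graph of $G$; see \cite{MN}. Nielsen's classical theorem says that in a free group there is at most one such class for each $k$.

We write $\tau^{+s}$ for the tuple $\tau$ followed by $s$ trivial entries, and say that it arises from $\tau$ by $s$ \emph{stabilizations}. A generating tuple is \emph{irreducible} if it is not Nielsen equivalent to a tuple with a trivial entry. Suppose that $G$ has \emph{rank} $n$, that is, $n$ is the least length of a generating tuple. For $k\ge n$ and $s\ge 0$ put
\[
\nu_G(k,s)=\#\big(\{\tau^{+s}\mid \tau \text{ is a generating $k$-tuple of } G\}/\!\sim\big).
\]
These numbers are subject to two restrictions (see Proposition~\ref{prop:upper}):
\begin{itemize}
\item[(R1)] $\nu_G(k,s)=1$ if $s\ge n$.
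\item[(R2)] $\nu_G(k,s)<\infty$ if $s\ge k-2$ and $G$ is torsion-free, one-ended and word-hyperbolic.
\end{itemize}
The first is elementary. The second follows from a theorem of Kapovich and Weidmann \cite{KW04}, and for $k=2$ it goes back to Delzant \cite{D}.

In \cite{KW16} Kapovich and Weidmann proved that for every $n\ge2$ there is a torsion-free one-ended word-hyperbolic group $G$ of rank $n$ with $\nu_G(n,n-1)\ge 2$. Our main result is that (R1) and (R2) are both sharp, for all $k$ at once and in a single group.

\begin{theor}\label{thm:A}
Let $n\ge 2$ and $M\ge 1$ be integers. There exists a torsion-free one-ended word-hyperbolic group $G$ of rank $n$ such that for all $k\ge n$ and $0\le s\le n-1$ the following hold:
\begin{enumerate}
\item If $s\le k-3$ then $\nu_G(k,s)=\infty$. In particular $\nu_G(k,n-1)=\infty$ for every $k\ge n+2$.
\item In the three remaining cases $(k,s)=(n,n-2)$, $(n,n-1)$, $(n+1,n-1)$ we have $M\le \nu_G(k,s)<\infty$.
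\end{enumerate}
The lower bounds are realized by irreducible generating $k$-tuples. The group $G$ has a finite $C'(1/6)$ presentation and $\Out(G)$ is finite.
\end{theor}

The group $G$ is built from a finitely presented group, and for finitely presented groups the three exceptions disappear.

\begin{theor}\label{thm:B}
For every $n\ge 2$ there exists a finitely presented group $Q$ of rank $n$ such that $\nu_Q(k,s)=\infty$ for all $k\ge n$ and $0\le s\le n-1$.
\end{theor}

Inner automorphisms preserve the Nielsen class of a generating tuple. Thus the case $n=2$, $s=0$ of Theorem~\ref{thm:A} gives:

\begin{corol}\label{cor:C}
There is a $2$-generated torsion-free word-hyperbolic group $G$ such that $\Aut(F_k)\times\Aut(G)$ has infinitely many orbits on $\Epi(F_k,G)$ for every $k\ge 3$.
\end{corol}

We are not aware of an earlier example of a finitely generated group $G$, hyperbolic or not, for which $\Aut(F_k)$ is intransitive on $\Epi(F_k,G)$ for infinitely many $k$.

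\smallskip
Irreducible generating tuples that are longer than the rank were first found by Noskov \cite{No}. Evans \cite{E1,E2} constructed, for each $s$, a metabelian group with long generating tuples that are inequivalent after $s$ stabilizations. Hyperbolic examples for one stabilization appear in \cite{KW10}, and the result of \cite{KW16} quoted above is the closest predecessor of ours. The groups in these two papers are given by random presentations, and the proofs analyze Stallings folds of graphs whose Betti number is bounded in advance. Our groups are not random: we strengthen the existence theorem of \cite{KW16}, but we prove nothing new about generic presentations. Infinite families of inequivalent generating pairs were recently found in $\Out(F_m)$ and related groups \cite{K,Y}; the families in $\Out(F_m)$ constructed in \cite{K} are shown there to collapse after one stabilization.

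\smallskip
Our method is algebraic. The use of Fox derivatives to distinguish Nielsen classes was developed by Lustig and Moriah \cite{LM}, and the use of non-cancellation of modules comes from the work of Noskov and Evans; see also \cite{K}. We apply these ideas over rings $R$ with $R^{n-1}\not\cong R^n\cong R^{n+1}$. Such rings were discovered by Leavitt \cite{Le}, and we control their projective modules by theorems of Bergman \cite{B1,B2}. Hyperbolic groups enter only at the end, through a variant of the construction of Rips \cite{R}.

\section{Outline of the proof}

Let $\Gamma$ be a group of units that spans a ring $R$, and let $V$ be a finitely generated projective $R$-module. In Section~\ref{S:invariant} we attach to a generating $k$-tuple $\tau$ of $V\rtimes\Gamma$ an epimorphism $R^k\to R\oplus V$. The isomorphism type of its kernel is a Nielsen invariant, and a stabilization adds a summand $R$ to it. Suppose that
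\[
V=R^n\cong R^{n+1}\cong R^n\oplus K,
\]
and that the modules $K^j\oplus R^{n-1}$, $j\ge0$, are pairwise non-isomorphic. Then every $K^j$ is a possible kernel for every $k\ge n$, and these kernels remain distinct after $n-1$ stabilizations.

The main difficulty is to generate $V\rtimes\Gamma$ by $n$ elements. For this we need generators $\gamma_1,\dots,\gamma_n$ of $\Gamma$ such that the map $R^n\to R$, $(u_i)\mapsto\sum u_i(\gamma_i-1)$, has kernel $R^n$ instead of the expected $R^{n-1}$. In Section~\ref{S:ring} we start from matrices for which this kernel is the tangent bundle of $S^{2n-2}$, and we impose the required isomorphisms by universal constructions. The result is a ring $L$ with $n$ matrices of size $2nN$. The failure of the tangent bundle to split leaves room for $N$ further rows and columns. In Section~\ref{S:generation} we store generators of $L$ in these rows and columns, so that $\Gamma$ contains all elementary matrices. There is space for about $N^2/4$ generators, and by working with a number field of degree $N$ we arrange that $L$ needs only $O(N)$.

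In Section~\ref{S:fp} we replace $\Gamma$ by a cover for which the semidirect product $Q$ is finitely presented. In Section~\ref{S:rips} we construct a hyperbolic group $G$ mapping onto $Q$ such that every generating tuple of $Q$ that begins with one of finitely many prescribed pairs lifts to a generating tuple of $G$. In Section~\ref{S:main} we show that three pairs suffice for all the infinite families in Theorem~\ref{thm:A}.

\section{Preliminaries}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
Statements \textup{(R1)} and \textup{(R2)} hold for every group $G$ of rank $n\ge2$ and every $k\ge n$.
\end{prop}

\begin{proof}
Note that $\nu_G(k,s)$ is non-increasing in $s$. If $\tau$ generates $G$ and $\sigma$ is any $s$-tuple, then $\tau^{+s}\sim(\tau,\sigma)$. For a generating $k$-tuple $\tau$ and a fixed generating $n$-tuple $\sigma$ this gives $\tau^{+n}\sim(\tau,\sigma)\sim\sigma^{+k}$, which proves (R1).

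Let $G$ be torsion-free, one-ended and word-hyperbolic. Cyclic subgroups of $G$ are quasiconvex, so \cite[Theorem~1.3]{KW04} applies with $l=1$. It provides a finite set $X\subset G$ such that every generating $k$-tuple is Nielsen equivalent to a conjugate of a tuple whose first two entries lie in $X$. Conjugation does not change the class of a generating tuple. If $(x,y,\sigma)$ and $(x,y,\sigma')$ are generating $k$-tuples, then
\[
(x,y,\sigma)^{+(k-2)}\sim(x,y,\sigma,\sigma')\sim(x,y,\sigma')^{+(k-2)}.
\]
Hence $\nu_G(k,k-2)\le |X|^2$, which proves (R2).
\end{proof}

\subsection{Conventions regarding rings and matrices}

Rings are associative with $1$, and modules are left modules. Maps between free modules are given by matrices acting on rows. A ring is \emph{finitely presented} if it is the quotient of a free ring $\Z\langle y_1,\dots,y_m\rangle$ by a finitely generated two-sided ideal. If $L$ is finitely presented, then so are $L\times L$ and the matrix rings $\Mat_m(L)$.

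We denote by $\PP(L)$ the commutative monoid of isomorphism classes $[P]$ of finitely generated projective $L$-modules under direct sum. By Morita equivalence we identify $\PP(\Mat_m(L))$ with $\PP(L)$, so that $[\Mat_m(L)]=m[L]$. Thus a homomorphism $S\to\Mat_m(L)$ induces a map $\PP(S)\to\PP(L)$. It turns an epimorphism $S^a\to S^b$ into an epimorphism $L^{am}\to L^{bm}$. Since these epimorphisms split, the class of the first kernel is mapped to the class of the second.

For $g_1,\dots,g_k\in\Mat_d(L)$ we put
\[
c(g_1,\dots,g_k):(L^{d})^k\to L^d,\qquad (u_1,\dots,u_k)\mapsto\sum_i u_i(g_i-1).
\]
Its matrix consists of the rows of $g_1-1,\dots,g_k-1$. For $d=1$ this notation applies to elements of a ring, and it is compatible with Morita equivalence.

We write $e_i$ for the standard basis columns, $e_i^T$ for the basis rows, and $e_{ij}(x)=1+e_ixe_j^T$, $i\ne j$, for the elementary matrices. They generate the subgroup $E_d(L)$ of $GL_d(L)$. For $J\subseteq\{1,\dots,d\}$ we regard $GL_J(L)$ and $E_J(L)$ as subgroups of $GL_d(L)$, extending matrices by the identity. Let $d\ge3$. The identity $[e_{ij}(x),e_{jl}(y)]=e_{il}(xy)$, for distinct $i,j,l$, shows that $E_d(L)$ is perfect. It also shows that $E_d(L)$ is generated by the $e_{ij}(1)$ and the $e_{21}(y)$, where $y$ runs over a generating set of the ring $L$. Finally, $E_d(L)$ spans $\Mat_d(L)$ as an abelian group.

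\subsection{Universal constructions}

\begin{thm}[Bergman]\label{thm:bergman}
Let $S$ be a non-zero algebra over a field $\K$, and let $X,X'$ be non-zero elements of $\PP(S)$.
\begin{enumerate}
\item There is a $\K$-algebra homomorphism $S\to S'$ such that $\PP(S')$ is obtained from $\PP(S)$ by adjoining two generators $Y,Y'$ and the relation $Y+Y'=X$.
\item There is a $\K$-algebra homomorphism $S\to S'$ such that $\PP(S')$ is obtained from $\PP(S)$ by imposing the relation $X=X'$.
\item Let $\F$ be a subfield of $\K$ and $\iota:\K\to\Mat_m(\F)$ an $\F$-algebra homomorphism. There are an $\F$-algebra $S'$ and a homomorphism $S\to\Mat_m(S')$ extending $\iota$ such that $\PP(S')$ is obtained from $\PP(S)$ by adjoining the generator $[S']$ and the relation $m[S']=[S]$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are Theorems~5.1 and~5.2 of \cite{B2}. Part (3) is a case of the coproduct theorem of \cite[\S2]{B1}: if rings $S_1,S_2$ contain a common field $\K$, not necessarily central, then $\PP(S_1*_\K S_2)$ is the pushout of $\PP(S_1)\leftarrow\PP(\K)\to\PP(S_2)$. Indeed, $S*_\K\Mat_m(\F)$ contains a full set of matrix units, so it equals $\Mat_m(S')$, where $S'$ is their centralizer. The monoid $\PP(\Mat_m(\F))$ is freely generated by the simple module, which corresponds to $[S']$.

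\section{An invariant of generating tuples}\label{S:invariant}

\begin{conv}\label{conv:affine}
In this section $R$ is a ring in which $2$ is invertible, and $\Gamma$ is a group with a homomorphism $\Gamma\to R^\times$, which we omit from the notation. We assume that its image spans $R$ as an abelian group, and that some central element $z\in\Gamma$ maps to $-1$. We fix a finitely generated projective $R$-module $V$ and put $Q=V\rtimes\Gamma$, with $(v,\gamma)(v',\gamma')=(v+\gamma v',\gamma\gamma')$.
\end{conv}

For $q=(v,\gamma)\in Q$ put $\partial q=(\gamma-1,v)\in R\oplus V$. Then
\begin{equation}\label{eq:der}
\partial(qq')=\partial q+\gamma\,\partial q',\qquad \partial(q^{-1})=-\gamma^{-1}\partial q.
\end{equation}
For a tuple $\tau=(q_1,\dots,q_k)$ define $J_\tau:R^k\to R\oplus V$ by $J_\tau(u_1,\dots,u_k)=\sum u_i\,\partial q_i$.

\begin{lem}\label{lem:gen}
A tuple $\tau$ generates $Q$ if and only if its projection generates $\Gamma$ and $J_\tau$ is surjective.
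\end{lem}

\begin{proof}
If $\tau$ generates $Q$, then by \eqref{eq:der} the image of $J_\tau$ contains every $\partial q$. In particular it contains $(-2,0)$ and all $(0,v)$, so $J_\tau$ is surjective.

Conversely, suppose that $Q'=\langle\tau\rangle$ maps onto $\Gamma$ and that $J_\tau$ is surjective. The subgroup $V'=Q'\cap V$ is $\Gamma$-invariant, so it is a submodule of $V$. Choose $w\in V$ with $(w,z)\in Q'$. For $q=(v,\gamma)\in Q'$ we have
\[
q\,(w,z)\,q^{-1}(w,z)^{-1}=\big((\gamma-1)w+2v,\,1\big),
\]
so $(\gamma-1)w+2v\in V'$. Hence the linear map $R\oplus V\to V/V'$ induced by $(u,v)\mapsto uw+2v$ vanishes on the image of $J_\tau$, and is therefore zero. Thus $V'=V$ and $Q'=Q$.
\end{proof}

\begin{defn}
For a generating tuple $\tau$ of $Q$ put $\kappa(\tau)=[\ker J_\tau]\in\PP(R)$.
\end{defn}

\begin{lem}\label{lem:inv}
Let $\tau$ be a generating $k$-tuple of $Q$. Then $\kappa(\tau)$ depends only on the Nielsen class of $\tau$, and
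\[
\kappa(\tau^{+s})=\kappa(\tau)+s[R],\qquad k[R]=[R]+[V]+\kappa(\tau).
\]
\end{lem}

\begin{proof}
By \eqref{eq:der} a Nielsen move changes $J_\tau$ by an automorphism of $R^k$. The two formulas hold because $\partial 1=0$ and $J_\tau$ splits.
\end{proof}

The lifts $\tau=((v_1,\gamma_1),\dots,(v_k,\gamma_k))$ of a given tuple of $\Gamma$ correspond to the linear maps $f:R^k\to V$, where $f$ sends the $i$-th basis element to $v_i$. In these terms $J_\tau=(c,f)$ with $c=c(\gamma_1,\dots,\gamma_k)$. The following lemma, which holds over any ring, therefore produces lifts with a prescribed invariant.

\begin{lem}\label{lem:lift}
Let $c:R^k\to R$ be an epimorphism and let $X\in\PP(R)$. In each of the following cases there is a map $f:R^k\to V$ such that $(c,f):R^k\to R\oplus V$ is surjective with kernel of class $X$:
\begin{enumerate}
\item $[\ker c]=[V]+X$.
\item The restriction $c_0$ of $c$ to the first two coordinates is surjective with kernel isomorphic to $R$, and for some $r\ge0$ we have $V\cong R^{r+1}$ and $(k-2)[R]=r[R]+X$.
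\end{enumerate}
In case \textup{(2)} the restriction of $f$ to the first two coordinates can be chosen to depend only on $c_0$ and $r$.
\end{lem}

\begin{proof}
(1) Choose an epimorphism $\ker c\to V$ with kernel of class $X$. It extends to $R^k$, since $\ker c$ is a direct summand, and any extension will do.

(2) Fix an identification $V=R\oplus R^r$ and a map $f_0:R^2\to R$ such that $(c_0,f_0):R^2\to R\oplus R$ is an isomorphism. Choose an epimorphism $f_1:R^{k-2}\to R^r$ with kernel of class $X$, and put $f=f_0\oplus f_1$. Then $(c,f)$ is block triangular with diagonal blocks $(c_0,f_0)$ and $f_1$. So it is surjective, and its kernel is isomorphic to $\ker f_1$.
\end{proof}

\section{A ring with few generators}\label{S:ring}

From now on $n\ge2$ is fixed.

\begin{defn}
For $1\le r\le n$ let $\MM_r$ be the quotient of the additive monoid $\Q_{\ge0}\times\Z_{\ge0}$ in which all pairs $(x,j)$ with $x>r-1$ are identified to a single element $\infty$. The pairs with $x\le r-1$ remain distinct.
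\end{defn}

Let $H$ be the subgroup of $GL_2(\Z[t_1^{\pm1},\dots,t_{2n-1}^{\pm1}])$ generated by
\[
h_1=\begin{pmatrix}0&t_1\\1&0\end{pmatrix},\qquad
h_i=\begin{pmatrix}t_{2i-2}&0\\0&t_{2i-1}\end{pmatrix}\quad(2\le i\le n).
\]
It has an abelian subgroup of index two, so it is solvable and finitely presented. In the group ring $\Z H$ consider the element
\[
\omega=(h_1^2-1)^2+\sum_{i=2}^n\Big((h_i-1)^2+h_1(h_i-1)^2h_1^{-1}\Big).
\]
Evaluated as a matrix, $\omega$ is the scalar $\sum_{l=1}^{2n-1}(t_l-1)^2$.

For $N\ge2$ let $C$ be the companion matrix of $x^N-\frac12$, so that $Ce_j=e_{j+1}$ for $j<N$ and $Ce_N=\frac12e_1$. Let $\widehat C$ be the block diagonal matrix with $2n$ blocks equal to $C$.

\begin{prop}\label{prop:ring}
There is a constant $\beta=\beta(n)$ such that for every $N\ge2$ there exist a finitely presented ring $L_0\supseteq\Z[\frac12]$ with at most $\beta N$ generators, representations $\rho_1,\rho_2:H\to GL_{2nN}(L_0)$, and, for $1\le r\le n$, classes $K_r\in\PP(L_0)$ and homomorphisms $\phi_r:\PP(L_0)\to\MM_r$ with the following properties. Put
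\[
U=N[L_0],\qquad I=(2n+1)U.
\]
\begin{enumerate}
\item $nI+U=nI$ and $rI+K_r=rI$.
\item $\phi_r(I)=(1,0)$ and $\phi_r(K_r)=(0,1)$.
\item $\rho_1(\omega)=\rho_2(\omega)=\widehat C$.
\item The map $c(\rho_1(h_1),\dots,\rho_1(h_n))$ is surjective with kernel of class $nI$.
\item The matrix $\rho_2(h_1)-1$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\lambda=2^{-1/N}\in(0,1)$.

\smallskip\noindent{\bf Step 1: The sphere.}
Let $\OO$ be the $\R$-algebra of continuous real functions on the unit sphere in $\R^{2n-1}$, and let $\xi_1,\dots,\xi_{2n-1}$ be the coordinate functions. Define $\rho_1:H\to GL_2(\OO)$ by substituting the positive functions $1+\sqrt\lambda\,\xi_l$ for the $t_l$. Define $\rho_2$ by substituting the constant $1+\sqrt\lambda$ for $t_1$, and $1$ for the other $t_l$. Then $\rho_1(\omega)=\rho_2(\omega)=\lambda$. The matrix $\rho_2(h_1)-1$ has determinant $-\sqrt\lambda$, so it is invertible.

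Consider $c=c(\rho_1(h_1),\dots,\rho_1(h_n)):\OO^{2n}\to\OO^2$. The second row of its matrix is $(1,-1)$. Identify $\OO^2/\OO(1,-1)$ with $\OO$ by adding the two coordinates. The other rows then become $\sqrt\lambda\,\xi_1,\dots,\sqrt\lambda\,\xi_{2n-1}$. Hence $c$ is surjective and
\[
\ker c\cong\Big\{u\in\OO^{2n-1}\ \Big|\ \sum u_l\xi_l=0\Big\}.
\]
By Swan's theorem \cite{Sw}, $\PP(\OO)$ is the monoid of real vector bundles on the sphere, and $T=[\ker c]$ is the tangent bundle, of rank $2n-2$. It is not the sum of two bundles of positive rank. Indeed, the sphere is simply connected, so the summands would be orientable. Their Euler classes would lie in vanishing cohomology groups, whereas the Euler class of $T$ is non-zero.

Define $\phi_r:\PP(\OO)\to\MM_r$ by
\[
\phi_r(T)=\infty,\qquad \phi_r(X)=\Big(\frac{n}{2n+1}\rk X,\ 0\Big)\quad\text{for } X\ne T.
\]
This map is additive. To see this, let $X,Y$ be non-zero, so that $X+Y\ne T$. If neither of them is $T$, there is nothing to check. Otherwise $\rk(X+Y)\ge2n-1$, and $\phi_r(X+Y)=\infty$ because
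\[
\frac{n(2n-1)}{2n+1}=n-1+\frac1{2n+1}>r-1.
\]

\smallskip\noindent{\bf Step 2: Imposing relations.}
Apply Theorem~\ref{thm:bergman}(3) with $\F=\K=\R$ and $m=n$, and then apply parts (1) and (2) repeatedly. We obtain an $\R$-algebra $S$ and an $\R$-algebra homomorphism $\OO\to\Mat_n(S)$ such that $\PP(S)$ arises from $\PP(\OO)$ by adjoining generators $U=[S]$ and $K_i,K_i'$ for $1\le i\le n$, with the relations
\[
nU=[\OO],\qquad K_i+K_i'=iI,\qquad iI+K_i=iI,\qquad nI+U=nI,\qquad T=nI.
\]
Here $I=(2n+1)U$. Extend $\phi_r$ by
\[
U\mapsto\big(\tfrac1{2n+1},0\big),\qquad K_r\mapsto(0,1),\qquad K_i\mapsto(0,0)\ \ (i\ne r),\qquad K_i'\mapsto(i,0).
\]
All relations are respected, since $(r,0)=(n,0)=\infty$ in $\MM_r$. These extensions also show that both sides of each relation are non-zero at the stage when it is imposed, as Theorem~\ref{thm:bergman} requires.

We now regard $\rho_1,\rho_2$ as representations in $GL_{2n}(S)$. Put $d=2n+1$ and fix the following list of matrices over $S$:
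\begin{enumerate}
\item[(a)] the matrices $\rho_1(h_i)^{\pm1}$, $\rho_2(h_i)^{\pm1}$ and $(\rho_2(h_1)-1)^{-1}$;
\item[(b)] the matrices of an isomorphism $S^{nd+1}\to S^{nd}$ and of its inverse;
\item[(c)] the matrices of an isomorphism $(S^{2n})^n\to S^{2n}\oplus S^{nd}$ with first component $c(\rho_1(h_1),\dots,\rho_1(h_n))$, and of its inverse;
\item[(d)] for $1\le r\le n$, the matrices of an epimorphism $\Theta_r:S^{rd}\to S^{rd}$ with kernel of class $K_r$, and of a section of $\Theta_r$.
\end{enumerate}
They exist by the relations above. The total number $\beta_0$ of their entries depends only on $n$.

\smallskip\noindent{\bf Step 3: Restriction of scalars.}
The field $\K=\Q(\lambda)\subset\R$ has degree $N$, and $S$ is a $\K$-algebra. Apply Theorem~\ref{thm:bergman}(3) to the embedding $\iota:\K\to\Mat_N(\Q)$ with $\iota(\lambda)=C$. We obtain a $\Q$-algebra $\Lambda$ and a homomorphism $S\to\Mat_N(\Lambda)$. The maps $\phi_r$ extend to $\PP(\Lambda)$ by $[\Lambda]\mapsto(\frac1{dN},0)$. In particular $\Lambda\neq0$, and (1)--(5) hold with $\Lambda$ in place of $L_0$.

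Since $\lambda$ is central in $S$, the image of any element of $S$ is a matrix that commutes with $C$. The $j$-th column of such a matrix is $C^{j-1}$ times its first column. Consequently the matrices (a)--(d), viewed over $\Lambda$, have all their entries in a subring generated by $\frac12$ and at most $\beta_0N$ further elements.

\smallskip\noindent{\bf Step 4: A finite presentation.}
Take the free ring on these generators and lift the matrices (a)--(d) to it. Impose the relation $2\cdot\frac12=1$, the matrix identities implicit in (a)--(d), the defining relations of $H$ for $\rho_1$ and $\rho_2$, and the identities (3). These are finitely many relations, and all of them hold in $\Lambda$. They define a finitely presented ring $L_0$ with at most $(\beta_0+1)N$ generators, together with a homomorphism $L_0\to\Lambda$. In particular $\Z[\frac12]$ embeds in $L_0$.

Define $K_r\in\PP(L_0)$ as the class of the kernel of $\Theta_r$ over $L_0$. Then (1), (3), (4) and (5) hold by construction. The map $\PP(L_0)\to\PP(\Lambda)$ sends $I$ and $K_r$ to the classes of the same names. Composing it with $\phi_r$ gives (2).
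\end{proof}

\section{Generating the elementary group}\label{S:generation}

\begin{conv}\label{conv:L}
Choose an integer $p\ge2n$ so large that $p^2\ge\beta N+1$, where $N=2p+18$. Apply Proposition~\ref{prop:ring} with this $N$, and put
\[
L=L_0\times L_0,\qquad D=(2n+1)N.
\]
The ring $L$ is generated by the diagonal copy of $L_0$ and by $(1,0)$, hence by $p^2$ elements. We have $\PP(L)=\PP(L_0)\times\PP(L_0)$.

Split the index set $\{1,\dots,D\}$ into $B=\{1,\dots,N\}$ and $A=\{N+1,\dots,D\}$. The set $A$ consists of $2n$ consecutive blocks of size $N$. Put
\[
g_i=(\rho_1(h_i),\rho_2(h_i))\in GL_A(L)\qquad(1\le i\le n).
\]
The $g_i$ generate a solvable group whose additive span in $\Mat_A(L)$ contains $\widehat C$.
\end{conv}

Let $B_+=\{11,\dots,p+14\}$ and $B_-=\{p+15,\dots,2p+18\}$. These are disjoint subsets of $B$ with $p+4$ elements each. Choose a matrix
\[
\theta=\begin{pmatrix}1&Y&Z\\0&g_1&X\\0&0&1\end{pmatrix}\in GL_{B_+\cup A\cup B_-}(L),
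\]
with blocks indexed by $B_+$, $A$, $B_-$ in this order, such that the following hold:
\begin{itemize}
\item The last four rows of $Y$ and $Z$, and the last four columns of $X$ and $Z$, are zero.
\item The entries of $Z$ generate the ring $L$.
\item For each of the $2n$ blocks of $A$, its first basis column is a column of $X$, and its last basis row is a row of $Y$.
\end{itemize}
Let $\pi\in GL_B(\Z)$ be given by $\pi e_j=e_{j+1}$ for $j<N$ and $\pi e_N=-e_1$. As $N$ is even, $\det\pi=1$. As $\pi^N=-1$ and $2$ is invertible, $\pi-1$ is invertible in $\Mat_B(L)$. Put $\varepsilon=e_{12}(1)e_{54}(1)$ and define
\[
\gamma_1=\theta\varepsilon,\qquad \gamma_2=g_2\pi,\qquad \gamma_i=g_i\quad(3\le i\le n).
\]
Let $\Gamma=\langle\gamma_1,\dots,\gamma_n\rangle\le GL_D(L)$.

\begin{lem}\label{lem:Gamma}
We have $\Gamma=\langle E_D(L),g_1,\dots,g_n\rangle$. The subgroup $\langle\gamma_1,\gamma_2\rangle$ contains a copy of $SL_3(\Z)$.
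\end{lem}

\begin{proof}
Let $\Delta$ be the group generated by the elements $\gamma_2^j\gamma_1\gamma_2^{-j}$ for $j=0,1,3,4$. Because of the four zero rows and columns, the corresponding conjugates of $\theta$ lie in $GL_{B_+\cup A\cup B_-}(L)$. They are block upper triangular with diagonal blocks $1$, $g_2^jg_1g_2^{-j}$, $1$, so they generate a solvable group. The corresponding conjugates of $\varepsilon$ are
\[
e_{12}(1)e_{54}(1),\qquad e_{23}(1)e_{65}(1),\qquad e_{45}(1)e_{87}(1),\qquad e_{56}(1)e_{98}(1).
\]
They are upper unitriangular on $\{1,2,3\}$ and lower unitriangular on $\{7,8,9\}$, and on $\{4,5,6\}$ they generate $SL_3(\Z)$. Thus $\Delta$ lies in the direct product of a solvable group and the perfect group $E_{\{4,5,6\}}(\Z)$, and it projects onto the latter. Some term of the derived series of $\Delta$ is therefore equal to $E_{\{4,5,6\}}(\Z)$. This proves the second assertion.

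Conjugating by powers of $\gamma_2$, we find $e_{j,j+1}(1),e_{j+1,j}(1)\in\Gamma$ for $1\le j<N$. Hence $\Gamma$ contains $E_B(\Z)=SL_B(\Z)$. So it contains $\pi$ and $\varepsilon$, and therefore also $\theta$ and $g_2,\dots,g_n$.

Let $\mathcal C$ be the set of columns $v$ over $L$ with first entry $0$ such that $1+ve_1^T\in\Gamma$. This is an additive group, it contains $e_2,\dots,e_N$, and it is invariant under left multiplication by $\Gamma\cap GL_{\{2,\dots,D\}}(L)$. For $i\in B_+$ and $j\in B_-$ we get
\[
e_2Z_{ij}=(e_{2i}(1)-1)\,\theta e_j\in\mathcal C,
\]
that is, $e_{21}(Z_{ij})\in\Gamma$. Since the $Z_{ij}$ generate $L$, it follows that $E_B(L)\le\Gamma$.

Thus $\mathcal C$ contains every column supported on $B\setminus\{1\}$, and so it contains the $A$-component of each of its elements. Let $\mathcal C_A$ be the group of these $A$-components. It contains the columns of $X$, which are the $A$-components of the $\theta e_j$, $j\in B_-$. It is invariant under $g_i^{\pm1}$ for $i\ge2$. It is also invariant under $g_1^{\pm1}$, since for $v\in\mathcal C_A$ the $A$-component of $\theta^{\pm1}v$ is $g_1^{\pm1}v$. Hence $\widehat C\,\mathcal C_A\subseteq\mathcal C_A$. As $Ce_j=e_{j+1}$ for $j<N$, the choice of $X$ implies that $e_i\in\mathcal C_A$, and so $e_{i1}(1)\in\Gamma$, for all $i\in A$.

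The same argument applies to the rows $u$ with first entry $0$ and $1+e_1u\in\Gamma$, using the rows of $Y$ and the identities $e_j^TC=e_{j-1}^T$ for $j>1$. It gives $e_{1i}(1)\in\Gamma$ for all $i\in A$. Therefore $\Gamma$ contains $E_D(\Z)$ and $E_B(L)$, and hence $E_D(L)$. Finally, $\pi$, $\varepsilon$ and the block unitriangular matrix $\theta g_1^{-1}$ lie in $E_D(L)$. The first assertion follows.
\end{proof}

\begin{lem}\label{lem:kernel}
The following hold:
\begin{enumerate}
\item The map $c(\gamma_1,\dots,\gamma_n)$ is surjective with kernel of class $(nI,(n-1)I)$.
\item Over the second factor of $L$, the map $c(\gamma_1,\gamma_2)$ is surjective with kernel of class $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Work over one of the two factors and let $2\le l\le n$. Suppose that $c'=c(g_1,\dots,g_l)$ is surjective, where the $g_i$ are taken as $A\times A$ matrices. We perform row operations on the matrix of $c=c(\gamma_1,\dots,\gamma_l)$.

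The $B$-rows of $\gamma_2-1$ consist of the invertible matrix $\pi-1$ in the $B$-columns and of zeros in the $A$-columns. Use them to clear the $B$-columns of all other rows. The $A\times A$ block of $\gamma_i$ is $g_i$, so the $A$-rows of the $\gamma_i-1$ now form the matrix of $c'$. As $c'$ is surjective, we can use these rows to turn the remaining $(l-1)N$ rows into zero. Thus $c$ is surjective and
\[
[\ker c]=[\ker c']+(l-1)U.
\]
Over the first factor take $l=n$. Proposition~\ref{prop:ring}(4) and (1) give $[\ker c]=nI+(n-1)U=nI$. Over the second factor $g_1-1$ is invertible. So for every $l$ the map $c'$ is surjective with $[\ker c']=2n(l-1)U$, and $[\ker c]=(l-1)I$.
\end{proof}

\section{Passing to a finitely presented group}\label{S:fp}

In this section we derive infinitely many commutation relations from finitely many, in the spirit of Baumslag's finitely presented metabelian group \cite{Ba}. For related results on Steinberg groups see \cite{KM}.

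\begin{prop}\label{prop:fp}
Let $\Gamma$ be as in Section~\ref{S:generation}, and let $V$ be a finitely generated projective module over $R=\Mat_D(L)$. Then there is an epimorphism $\widetilde\Gamma\to\Gamma$ such that $V\rtimes\widetilde\Gamma$ is finitely presented.
\end{prop}

\begin{proof}
Since $\Gamma$ spans $R$, factoring out a finitely generated submodule amounts to adding finitely many relations to the semidirect product. So we may assume that $V=R^m$.

The group $Q=V\rtimes\Gamma$ is finitely generated, so it is a quotient of a free group $F$ of finite rank. We construct a group $\widetilde Q$ by imposing on $F$, in three steps, finitely many relations that hold in $Q$. All lifts of elements of $Q$ are chosen in $F$. Our aim is to obtain a normal subgroup $W$ of $\widetilde Q$ that maps isomorphically onto $V$. Then $\widetilde Q=W\rtimes\widetilde\Gamma\cong V\rtimes\widetilde\Gamma$, where $\widetilde\Gamma$ is the preimage of $\Gamma$ in $\widetilde Q$, and the proposition follows.

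Write $D=2b$ and $R_1=\Mat_b(L)$, so that $R=\Mat_2(R_1)$. View the elements of $V$ as $2\times2m$ matrices over $R_1$. Then $V=V_1\oplus V_2$, where the $i$-th row $V_i$ is a free $R_1$-module of rank $2m$. Let $v_{i,1},\dots,v_{i,2m}$ be lifts of its standard basis. Let $\Phi$ be a free group of finite rank that maps onto $E_b(L)$. Choose homomorphisms $\alpha_1,\alpha_2:\Phi\to F$ lifting $f\mapsto\diag(f,1)$ and $f\mapsto\diag(1,f)$. Let $u_1,u_2$ be lifts of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. As $E_b(L)$ spans $R_1$, the group $\widetilde E=\langle\alpha_1(\Phi),\alpha_2(\Phi),u_1,u_2\rangle$ maps onto $E_D(L)$.

\smallskip\noindent{\bf Step 1: An abelian subgroup.}
Finitely many relations ensure the following:
\begin{enumerate}
\item[(i)] The group generated by $\alpha_1(\Phi)$ and the $v_{1,l}$ commutes with the group generated by $\alpha_2(\Phi)$ and the $v_{2,l}$. In particular $\alpha(f)=\alpha_1(f)\alpha_2(f)$ defines a homomorphism $\alpha$ on $\Phi$.
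\item[(ii)] The elements $u_1,u_2$ commute with $\alpha(\Phi)$.
\item[(iii)] For $\{i,j\}=\{1,2\}$ we have $u_iv_{i,l}u_i^{-1}=v_{i,l}$ and $u_iv_{j,l}u_i^{-1}=v_{i,l}v_{j,l}$.
\end{enumerate}
For $f\in\Phi$ put
\[
v_{i,l}(f)=\alpha_i(f)v_{i,l}\alpha_i(f)^{-1}=\alpha(f)v_{i,l}\alpha(f)^{-1},
\]
and let $W_i$ be the subgroup generated by all $v_{i,l}(f)$. By (i), $W_1$ commutes with $W_2$. By (ii), the relations (iii) remain true with $v_{i,l}(f)$, $v_{j,l}(f)$ in place of $v_{i,l}$, $v_{j,l}$. Conjugating the relation $[v_{1,l}(f),v_{2,l'}(f')]=1$ by $u_1$ gives
\[
[v_{1,l}(f),\,v_{1,l'}(f')v_{2,l'}(f')]=1.
\]
Hence $W_1$ is abelian, and by symmetry so is $W_2$. Thus $W=W_1W_2$ is an abelian subgroup that is normalized by $\widetilde E$ and maps onto $V$.

\smallskip\noindent{\bf Step 2: The map $W\to V$ is injective.}
Conjugation by $\alpha_1(\Phi)$ makes $W_1$ a $\Z\Phi$-module generated by the $v_{1,l}$. The ring $R_1$ is finitely presented, so the kernel of the epimorphism $\Z\Phi\to R_1$ is finitely generated as a two-sided ideal. For each generator $\eta=\sum n_ff$ of this ideal impose the relation
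\[
\prod_f\big(\alpha_1(f)u_1\alpha_1(f)^{-1}\big)^{n_f}=1,
\]
with the factors in any order. It holds in $Q$. Conjugation by the left hand side sends $v_{2,l}(f')$ to $(\eta\cdot v_{1,l}(f'))\,v_{2,l}(f')$. Hence $\eta$ annihilates all $v_{1,l}(f')$, and so all of $W_1$. Therefore $W_1$ is an $R_1$-module. Its generators $v_{1,l}$ map to a basis of $V_1$, so $W_1\to V_1$ is an isomorphism. We treat $W_2$ in the same way. Now $W\to V$ is an isomorphism, and this persists when further relations of $Q$ are imposed.

\smallskip\noindent{\bf Step 3: The subgroup $W$ is normal.}
View the elements of $V$ as $D\times mD$ matrices over $L$, and let $V_0$ consist of those supported on the first three rows. Let $W_0\le W$ correspond to $V_0$, and let $\widetilde E_0\le\widetilde E$ be a finitely generated subgroup mapping onto $E_{\{1,2,3\}}(L)$. The group $W_0\widetilde E_0$ is finitely generated, and its image in $Q$ commutes with $g_1,\dots,g_n$. So finitely many relations ensure that chosen lifts $\tilde g_i$ of the $g_i$ centralize $W_0$.

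For $4\le j\le D$ let $x_j\in\widetilde E$ be a lift of $e_{j1}(1)$. Then $W$ is generated by $W_0$ and the subgroups $x_jW_0x_j^{-1}$. In $Q$ we have
\[
g_i^{\pm1}e_{j1}(1)g_i^{\mp1}=1+(g_i^{\pm1}e_j)e_1^T\in E_D(L),
\]
so finitely many relations ensure that $\tilde g_i^{\pm1}x_j\tilde g_i^{\mp1}\in\widetilde E$. Then the $\tilde g_i$ normalize $W$. By Lemma~\ref{lem:Gamma}, finitely many further relations ensure that $\widetilde Q$ is generated by $W$, $\widetilde E$ and the $\tilde g_i$. Thus $W$ is normal in $\widetilde Q$.
\end{proof}

\section{Lifting generating tuples to a hyperbolic group}\label{S:rips}

We call a pair $(q,q')$ of elements of a group $Q$ \emph{dependent} if the corresponding homomorphism $F_2\to Q$ is not injective.

\begin{prop}\label{prop:rips}
Let $Q$ be a finitely presented group that is not virtually cyclic, and let $(q_i,q_i')$, $1\le i\le m$, be dependent pairs in $Q$. Then there exist a group $G$ with a finite $C'(1/6)$ presentation and an epimorphism $G\to Q$ such that the following hold:
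\begin{enumerate}
\item Every generating tuple of $Q$ that begins with one of the pairs $(q_i,q_i')$ lifts to a generating tuple of $G$.
\item $G$ is torsion-free, one-ended and word-hyperbolic, and $\Out(G)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite presentation $\langle\mathcal X\mid\mathcal R\rangle$ of $Q$, with non-empty reduced relators, in which the $q_i,q_i'$ are represented by $2m$ distinct letters $x_i,y_i\in\mathcal X$. Choose non-empty reduced words $w_i$ in $x_i,y_i$ that are trivial in $Q$. After conjugating by a high power of $y_i$ we may assume that $w_i$ begins and ends with $y_i^{\pm1}$.

Let $G$ have the generators $\mathcal X\sqcup\{a,b\}$ and the following relators:
\begin{align*}
&u\,b\,a^{d_1}\,b\,a^{d_2}\cdots b\,a^{d_{100}}
&&\text{for } u\in\mathcal R\cup\{xax^{-1},\,xbx^{-1}\mid x\in\mathcal X^{\pm1}\},\tag{I}\\
&u\,w_ix_i^{d_1}\,w_ix_i^{d_2}\cdots w_ix_i^{d_{100}}
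&&\text{for } u\in\{a,b\},\ 1\le i\le m.\tag{II}
\end{align*}
Each relator has its own exponents $d_1,\dots,d_{100}$, and we require their sum to be zero. We also require the absolute values of all exponents in all relators to be distinct and to lie in an interval $[\ell,2\ell]$. For large $\ell$ this is achieved by using disjoint quadruples $d,-(d+1),-(d+2),d+3$.

Each relator is cyclically reduced. As a cyclic word it consists of $100$ maximal powers of a letter, each of length at least $\ell$, separated by non-empty words whose lengths do not depend on $\ell$. Take $\ell$ larger than these lengths. A subword that contains one of the long powers and both adjacent letters determines the relator, its orientation and the position in it. Hence a piece meets at most one separating word, and its length is less than $5\ell$. The relators are longer than $100\ell$ and are not proper powers. So the presentation satisfies $C'(1/6)$, the group $G$ is torsion-free and word-hyperbolic, and $a\neq 1$ in $G$; see \cite[Ch.~V]{LS}.

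By (I) the subgroup $G_0=\langle a,b\rangle$ is normal. Modulo $G_0$ the relators (I) reduce to $\mathcal R$. The relators (II) then follow from $w_i=1$, as the exponents sum to zero. Thus $G/G_0=Q$. By (II) we have $G_0\le\langle x_i,y_i\rangle$ for every $i$. So if a generating tuple of $Q$ begins with $q_i,q_i'$, then every lift of it that begins with $x_i,y_i$ generates $G$. This proves (1).

Suppose that $G$ splits non-trivially over a cyclic, possibly trivial, subgroup $G_1$, and consider its minimal action on the Bass--Serre tree. If $G_0$ fixes a point, then by normality it acts trivially. In this case $G_0$ is an infinite cyclic normal subgroup of a hyperbolic group, so $G$ and $Q$ are virtually cyclic. Otherwise the finitely generated normal subgroup $G_0$ acts minimally, and hence with finitely many orbits of edges. Then $G_0G_1$ has finite index in $G$, and again $Q$ is virtually cyclic. Both cases contradict the hypothesis, so there is no such splitting. Hence $G$ is one-ended by Stallings' theorem. By the theorem of Paulin and Rips, a word-hyperbolic group with infinite outer automorphism group splits over a virtually cyclic subgroup \cite{BF}. Since $G$ is torsion-free, it follows that $\Out(G)$ is finite.
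\end{proof}

\section{Proof of the main theorems}\label{S:main}

Let $L=L_0\times L_0$, $D$ and $\Gamma$ be as in Section~\ref{S:generation}. Put
\[
R_0=\Mat_D(L_0),\qquad R=\Mat_D(L)=R_0\times R_0,\qquad V=R_0^{\,n}\times R_0^{\,n-1}.
\]
In $\PP(R)=\PP(L_0)\times\PP(L_0)$ we have $[R]=(I,I)$ and $[V]=(nI,(n-1)I)$. Proposition~\ref{prop:ring}(1) gives
\begin{equation}\label{eq:absorb}
lI=nI\quad(l\ge n),\qquad rI+jK_r=rI\quad(1\le r\le n,\ j\ge0).
\end{equation}

By Lemma~\ref{lem:Gamma} the group $\Gamma$ spans $R$, it contains $-1$ because $D$ is even, and the pair $(\gamma_1,\gamma_2)$ is dependent. Let $\widetilde\Gamma\to\Gamma$ be given by Proposition~\ref{prop:fp}; the group $\widetilde\Gamma$ is finitely generated. Choose lifts $\tilde\gamma_i$ of the $\gamma_i$ and a lift $z$ of $-1$. After adding to $\widetilde\Gamma$ finitely many relations that hold in $\Gamma$, we may assume that $\tilde\gamma=(\tilde\gamma_1,\dots,\tilde\gamma_n)$ generates $\widetilde\Gamma$, that $z$ is central, and that $(\tilde\gamma_1,\tilde\gamma_2)$ is dependent. The new relators act trivially on $V$, so
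\[
Q=V\rtimes\widetilde\Gamma
\]
is still finitely presented. We are now in the situation of Convention~\ref{conv:affine}. A linear map $R^k\to V$ is a pair of maps over the two factors of $R$, so Lemma~\ref{lem:lift} can be applied to each factor separately.

\begin{lem}\label{lem:distinguish}
Let $1\le r\le n$, and let $\tau_0,\tau_1,\dots$ be generating $k$-tuples of $Q$. Suppose that in one fixed factor of $\PP(R)$ the component of $\kappa(\tau_j)$ is $jK_r$ for all $j$. Then the $\tau_j$ are irreducible, and for $s\le r-1$ the tuples $\tau_j^{+s}$ are pairwise Nielsen inequivalent.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inv}, $\phi_r$ maps the relevant component of $\kappa(\tau_j^{+s})$ to $(s,j)$. For $s\le r-1$ these elements of $\MM_r$ are distinct. If $\tau_j$ were not irreducible, then $(0,j)$ would lie in $(1,0)+\MM_r$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
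Let $k\ge n$ and $j\ge0$. By Lemma~\ref{lem:kernel}(1) and \eqref{eq:absorb}, the map $c(\tilde\gamma^{+(k-n)})$ is surjective with kernel of class
\[
(kI,(k-1)I)=[V]+(jK_n,(k-n)I).
\]
By Lemma~\ref{lem:lift}(1) and Lemma~\ref{lem:gen}, the tuple $\tilde\gamma^{+(k-n)}$ lifts to a generating $k$-tuple $\sigma_{k,j}$ of $Q$ with
\[
\kappa(\sigma_{k,j})=(jK_n,(k-n)I).
\]
By Lemma~\ref{lem:distinguish}, for fixed $k$ these tuples are irreducible and remain pairwise inequivalent after $s\le n-1$ stabilizations.

In particular $Q$ is generated by $n$ elements. If it were generated by $n-1$ elements, Lemma~\ref{lem:inv} would give $(n-1)I=I+nI+X$ for some $X\in\PP(L_0)$. Applying $\phi_n$ we would get $(n-1,0)=\infty$ in $\MM_n$, which is false. Hence $Q$ has rank $n$.
\end{proof}

The first two entries of $\sigma_{k,j}$ may vary with $k$ and $j$. In order to apply Proposition~\ref{prop:rips} we need families in which they do not.

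\begin{lem}\label{lem:families}
There are irreducible generating $k$-tuples $\tau_{k,j}$ of $Q$, for $k\ge\max(n,3)$ and $j\ge0$, such that the following hold:
\begin{enumerate}
\item For fixed $k$ and $s\le\min(n-1,k-3)$ the tuples $\tau_{k,j}^{+s}$ are pairwise Nielsen inequivalent.
\item At most three pairs occur as the first two entries of the $\tau_{k,j}$. Each of them projects to $(z,\tilde\gamma_1)$ or to $(\tilde\gamma_1,\tilde\gamma_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=\min(n,k-2)$, so that $1\le r\le n$.

\smallskip\noindent{\bf Case 1: $k\ge n+1$.}
Here $r\in\{n-1,n\}$. We lift the generating tuple
\[
(z,\tilde\gamma_1,\dots,\tilde\gamma_n)^{+(k-n-1)}
\]
of $\widetilde\Gamma$. Since $z-1$ maps to the unit $-2$, over both factors the map $c(z,\tilde\gamma_1)$ is surjective with kernel isomorphic to $R_0$. Over the first factor \eqref{eq:absorb} gives $R_0^{\,n}\cong R_0^{\,r+1}$ and $(k-2)I=rI+jK_r$. Over the second factor the module is $R_0^{\,(n-2)+1}$, and $(k-2)I=(n-2)I+(k-n)I$. So Lemma~\ref{lem:lift}(2) applies to both factors. By Lemma~\ref{lem:gen} we obtain generating tuples $\tau_{k,j}$ with
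\[
\kappa(\tau_{k,j})=(jK_r,(k-n)I),
\]
whose first two entries depend only on $r$.

\smallskip\noindent{\bf Case 2: $k=n\ge3$.}
Here $r=n-2$, and we lift $\tilde\gamma$. Over the first factor we fix one map given by Lemma~\ref{lem:lift}(1) with $X=0$. Over the second factor Lemma~\ref{lem:lift}(2) applies with $X=jK_r$, by Lemma~\ref{lem:kernel}(2) and \eqref{eq:absorb}. We obtain generating tuples $\tau_{n,j}$ with
\[
\kappa(\tau_{n,j})=(0,jK_r),
\]
whose first two entries do not depend on $j$.

\smallskip
This proves (2). In both cases Lemma~\ref{lem:distinguish} gives irreducibility and (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal T$ consist of all the tuples $\tau_{k,j}$, together with the tuples $\sigma_{n,j}$ and $\sigma_{n+1,j}$ for $0\le j<M$. Only finitely many pairs occur as the first two entries of a tuple in $\mathcal T$.

Each of these pairs is dependent. Indeed, it projects to $(z,\tilde\gamma_1)$ or to $(\tilde\gamma_1,\tilde\gamma_2)$, so the kernel of the corresponding map $F_2\to\widetilde\Gamma$ is a non-trivial normal subgroup of $F_2$. This kernel is therefore non-abelian. Its image in $Q$ lies in the abelian group $V$, so $F_2\to Q$ is not injective.

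The group $Q$ is not virtually cyclic, since its quotient $\Gamma$ contains $SL_3(\Z)$. Proposition~\ref{prop:rips} now provides a torsion-free one-ended word-hyperbolic group $G$, with a finite $C'(1/6)$ presentation and finite $\Out(G)$, and an epimorphism $G\to Q$ under which every tuple in $\mathcal T$ lifts to a generating tuple of $G$.

As $\sigma_{n,0}$ lifts and $Q$ has rank $n$, the rank of $G$ is $n$. Nielsen equivalent tuples in $G$ have Nielsen equivalent images in $Q$. Hence the lifts are irreducible, and their stabilizations are inequivalent whenever this is so in $Q$. By Lemma~\ref{lem:families} the lifts of the $\tau_{k,j}$ show that $\nu_G(k,s)=\infty$ for $s\le\min(n-1,k-3)$, which is assertion (1). The lifts of the $\sigma_{k,j}$ show that $\nu_G(k,s)\ge M$ for $k\in\{n,n+1\}$ and $s\le n-1$. Together with (R2) this gives assertion (2).
\end{proof}

\end{document}
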